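\documentclass[a4paper, 12pt]{article}
\usepackage{enumerate, theorem}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[height=22.5cm, width=15cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}_S}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\parag}[1]{\paragraph{\sc{#1.}}}
\newcommand{\fin}{\hfill$\blacksquare$}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Finiteness of relative Brieskorn modules\\ by a Borel transform.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We give a short proof of D. Barlet's finiteness theorem for $S$-relative formal Brieskorn modules. It requires neither a simultaneous desingularisation nor a relative Milnor fibration, so these two hypotheses may be dropped from the statement.

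\parag{AMS Classification} 32 S 25, 32 S 40, 32 S 50.

\parag{Key words} Brieskorn module, (a,b)-module, Borel transform, period integral.

\section*{Introduction}

Let $\pi : \X \to S$ be a holomorphic family of complex manifolds over a reduced base. Let $f$ be a holomorphic function on $\X$ whose zero set is proper over $S$ and contains the critical points of $f$ along the fibers. To these data Barlet attaches a complex $\K^\bullet$ of formal series $\sum b^j\omega_j$ of differential forms, with operators $a, b$ such that $ab - ba = b^2$. The main theorem of [B.12] says that the direct images of $\K^\bullet$, and of a quotient $\tilde\K^\bullet$, are families of geometric (a,b)-modules. It assumes that $f$ has locally a simultaneous desingularisation $(H1)$ and a relative Milnor fibration $(H2)$.

The proof in [B.12] starts with a local theory, in the line of [B-S.07]. It bounds the torsion of the cohomology sheaves on $\{f = 0\}$, proves their separation and completeness, and compares $\K^\bullet$ with the complex $\mathrm{Ker}(df\wedge)$. The absolute versions, [B.08] theorem 2.3.5 and [B.25] theorem 2.6.1, also rest on a local comparison theorem. So does the computation with $b$ inverted in [S-S.14].

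Our proof never examines these cohomology sheaves. We read $\sum b^j\omega_j$ as the Taylor expansion
$$ \omega(t) = \sum_{j \geq 0} \frac{(t-f)^j}{j!}\,\omega_j $$
of a form depending on a point $t$ of a disc $\Delta$. The differential of $\K^\bullet$ becomes the ordinary $d$, the operator $b$ becomes $\int_f^t$, and $a+b$ becomes multiplication by $t$. The direct images of the resulting convergent complex are coherent on $S\times\Delta$. Periods map them to an explicit free module, bijectively outside $t = 0$. So the kernel and cokernel are killed by a power of $t$, and completion leaves them unchanged. All the assertions of the theorem follow from the exact sequence obtained in this way.

Besides standard sheaf theory, we use Grauert's direct image theorem, Ehresmann's theorem, the monodromy theorem and basic subanalytic geometry. The regularity and positivity statements that we need are proved directly.

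Several ideas are borrowed. The use of coherence over the disc goes back to Brieskorn [Br.70]. The link between twisted de Rham cohomology and periods by Laplace transform is classical (see [M.74], [Ph.83]), and cutting a chain lying over a ray is Malgrange's method for positivity [M.74]. Period maps to modules of asymptotic expansions are used in [B.08] and [B.12]. Lemma \ref{nilp} is due to Barlet [B.06], and our Mittag-Leffler argument is a global form of the one in [S-S.14] 1.5. Our contribution is to let the convergent complex of section 2 replace the local theory.

\tableofcontents

\section{The complexes and the modules.}

\subsection{The setting.}\label{setting}

\parag{Notations} Let $S$ be a reduced complex space and $\pi : \X \to S$ an $S$-manifold, that is, a holomorphic map which is locally the projection of a product with an open set of $\C^{n+1}$. Forms are always relative to $S$, and we write $\Omega^\bullet$ and $d$ for $\Omega^\bullet_{/S}$ and $d_{/S}$. Let $f$ be a holomorphic function on $\X$, and put $\Y := \{f = 0\}$ and $\mathcal{Z} := \{df = 0\}$.

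\parag{Hypothesis $(H)$} The set $\Y$ is proper over $S$, has empty interior in each fiber of $\pi$, and contains $\mathcal{Z}$.

\bigskip

This is our only assumption. It is part of the hypotheses of the finiteness theorem of [B.12].

\parag{The complex $\K^\bullet$} Let $K^\bullet$ and $I^\bullet$ be the kernel and the image of $df\wedge$ in $\Omega^\bullet$. A hat denotes $f$-adic completion, which is exact on coherent sheaves. Sheaves on $\Y$ are extended by zero to $\X$. Following [B.12], $\K^p$ is the sheaf of series $\sum_{j\geq 0} b^j\omega_j$ with $\omega_j \in \hat\Omega^p$ and $df\wedge\omega_0 = 0$. The operator $b$ is the shift, and
\begin{align*}
D\sum b^j\omega_j &= \sum b^j(d\omega_j - df\wedge\omega_{j+1}), \\
a\sum b^j\omega_j &= \sum b^j(f\omega_j + (j-1)\omega_{j-1}), \qquad \omega_{-1} := 0.
\end{align*}
This is a complex of modules over the sheaf of algebras $\A := \prod_{j\geq 0} b^j\OO_S[[a]]$, in which $ab - ba = b^2$. For a complex, $R^p\pi_*$ denotes the $p$-th cohomology sheaf of $\mathbb{R}\pi_*$.

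\parag{The complex $\tilde\K^\bullet$} Let $L$ be the inverse image on $\Y$ of $\OO_S[[t]]$, with $a = t$ and $b = \int_0^t$ as in [B.12]. The map $g \mapsto g(f)\,df$ embeds $L$ in $\K^1$, and $\tilde\K^\bullet$ is the quotient of $\K^\bullet$ by its image.

This image is not stable under the shift, so we must say how $b$ acts on the direct images of $\tilde\K^\bullet$. The $\OO_S[[a]]$-linear map
$$ h : L \to \K^0, \qquad h(g) := \sum_{j\geq 0} b^{j+1}(\partial_t^jg)(f), $$
satisfies $Dh(g) = -g(f)\,df$. So the embedding is homotopic to zero, and $h$ and the projection give a quasi-isomorphism
\begin{equation}\label{split}
\K^\bullet \oplus L \longrightarrow \tilde\K^\bullet ,
\end{equation}
with $L$ in degree $0$. The action of $\A$ is the one on the left hand side.

\parag{Remark} One may prefer to divide $\K^\bullet$ by the $\A$-subcomplex
$$ b\,\OO_S[[f,b]] \longrightarrow \OO_S[[f,b]]\,df . $$
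It is acyclic, because $D(bg) = -(1 - b\partial_f)g\cdot df$. That quotient is therefore quasi-isomorphic to $\K^\bullet$, and our theorem covers this reading too.

\subsection{A criterion for geometric modules.}

An (a,b)-module is a free $\C[[b]]$-module of finite rank with a $b$-adically continuous operator $a$ such that $ab - ba = b^2$. It is \emph{geometric} if it is contained in an (a,b)-module $G$ such that $aG \subset bG$ and the eigenvalues of $b^{-1}a$ on $G/bG$ are positive rational numbers (see [B.08] 2.3). Write $A(E)$ and $B(E)$ for the $a$-torsion and the $b$-torsion of an $\A$-module $E$. We recall the definitions of [B.12].

\begin{defn}
An $\A$-module $E$ is {\bf small} if
\begin{enumerate}[1)]
\item $\bigcap_m b^mE \subset A(E)$;
\item $B(E) \subset A(E)$;
\item locally on $S$, a power of $a$ kills $A(E)$;
\item the kernel and the cokernel of $b$ are $\OO_S$-coherent.
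\end{enumerate}
Over a point, $E$ is {\bf geometric} if it is small and $E/B(E)$ is a geometric (a,b)-module. Over $S$, it is {\bf geometric} if it is small and each fiber $F_s/\mathfrak{m}_sF_s$ of $F := E/B(E)$ is geometric in the preceding sense.
\end{defn}

Let $\Theta$ be an endomorphism of a finite dimensional vector space $V$, with eigenvalues in $\mathbb{Q}\,\cap\,]0,1]$. The associated module of asymptotic expansions is
$$ \Xi_\Theta := \OO_S[[b]]\otimes V, \qquad a(b^kv) = b^{k+1}(\Theta+k)v . $$
Both $a$ and $b$ are injective on $\Xi_\Theta$. Its stalks are $b$-separated, by the identity theorem on the branches of $S$. Its fibers are $\C[[b]]\otimes V$, by Cartan's theorem B.

\begin{lemma}\label{crit}
Let $E$ be an $\A$-module, and let
$$ 0 \to T \to E \to \Xi_\Theta \to Q \to 0 $$
be an exact sequence of $\OO_S$-modules compatible with $a$ and $b$. Assume that $T$ and $Q$ are coherent and killed by $a^m$ and $b^m$. Then $E$ is geometric, and $A(E) = B(E) = T$.
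\end{lemma}

\parag{proof} Since $\Xi_\Theta$ is $b$-separated, the middle map is $\OO_S[[b]]$-linear and $\bigcap_k b^kE \subset T$. Since $a$ and $b$ are injective on $\Xi_\Theta$, we have $A(E) = B(E) = T$. This gives 1), 2) and 3). Put $F := E/T$. The kernel of $b$ on $E$ is its kernel on $T$, and the snake lemma gives exact sequences
\begin{gather*}
0 \to T/bT \to E/bE \to F/bF \to 0, \\
0 \to \mathrm{Ker}(b|_Q) \to F/bF \to \OO_S\otimes V \to Q/bQ \to 0 .
\end{gather*}
This gives 4).

The map $F_s/\mathfrak{m}_sF_s \to \C[[b]]\otimes V$ has cokernel $Q_s/\mathfrak{m}_sQ_s$, and its kernel is a quotient of $\mathrm{Tor}_1^{\OO_{S,s}}(Q_s,\C)$. Both are finite dimensional and killed by $a^m$ and $b^m$. Apply the first part over a point: the fiber is small, and its quotient by the $b$-torsion embeds in $\C[[b]]\otimes V$. There $b^{-1}a$ acts as $\Theta$ modulo $b$, so the fiber is geometric. \fin

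\begin{lemma}\label{nilp}
Let $t$ and $b$ be endomorphisms of a complex vector space with $tb - bt = b^2$ and $t^N = 0$. Then $b^{2N} = 0$ and $(t-b)^{2N} = 0$.
\end{lemma}

\parag{proof} The derivation $\delta(x) := xb - bx$ sends $t$ to $b^2$ and $b$ to $0$. So $N!\,b^{2N} = \delta^N(t^N) = 0$. The relation $(t-b)b = bt$ shows that the image of $b$ is stable under $t$ and killed by $(t-b)^N$. On the quotient by this image, $(t-b)^N = t^N = 0$. \fin

\section{The convergent complex.}

\subsection{A tube around $\Y$.}\label{tube}

The theorem is local near a point $s_0 \in S$, and depends only on a neighbourhood of $\Y$. Put $\Phi := (\pi, f)$ and take a relatively compact open neighbourhood of the compact set $\Phi^{-1}(s_0,0)$. After shrinking $S$ it contains $\Y$, by properness. The image under $\Phi$ of its boundary avoids $(s_0,0)$. So we may assume that $\Phi$ is a proper map to $S\times\Delta'$, for a disc $\Delta'$ centered at $0$.

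Choose a smaller concentric disc $\Delta$, put $\Delta^* := \Delta\setminus\{0\}$, and replace $\X$ by $f^{-1}(\Delta)$. Write $X_s := \pi^{-1}(s)$ and $X_{s,t} := \Phi^{-1}(s,t)$. Taking $S$ small and contractible, we have:
\begin{enumerate}[i)]
\item $\Phi : \X \to S\times\Delta$ is proper, and is a topological fiber bundle over $S\times\Delta^*$.
\item $\pi$ is a topologically trivial bundle, whose fiber is the interior of a compact manifold with boundary.
\item For each $t \in \Delta$, the inclusion of $X_s\cap f^{-1}([0,t])$ in $X_s$ is an isomorphism in homology.
\end{enumerate}
Indeed $f$ is a relative coordinate wherever $f \neq 0$. So i) and ii) are Ehresmann's theorem, in the second case for manifolds with boundary.\footnote{The singularities of $S$ do no harm. A partition of unity in relative charts gives a smooth retraction onto one fiber, which may be chosen to preserve $|f|$ near the boundary. It is a diffeomorphism on the neighbouring fibers.} For iii), let $O \subset \Delta$ be a convex open set containing $0$. By i), both $X_s$ and $X_s\cap f^{-1}(O)$ retract by deformation onto the part lying over a small closed disc around $0$. The sets $X_s\cap f^{-1}(O)$ with $O \supset [0,t]$ form a basis of neighbourhoods of the compact polyhedron $X_s\cap f^{-1}([0,t])$, and iii) follows.

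\subsection{The Borel transform.}

Let $q : \X\times\Delta \to S\times\Delta$ be the projection and $(\Omega_q^\bullet, d)$ its relative de Rham complex. A section is a form $\omega(t)$ on $\X$ depending holomorphically on the parameter $t$. Put $\omega_j := (\partial_t^j\omega)|_{t=f}$. The chain rule gives
\begin{equation}\label{chain}
(d\omega)_j = d\omega_j - df\wedge\omega_{j+1}.
\end{equation}
Let $\iota : \X \to \X\times\Delta$ be the graph of $f$. By (\ref{chain}), the map $\omega \mapsto \omega_0 \bmod K^\bullet$ commutes with $d$. We define $\G^\bullet$ by the exact sequence of complexes
\begin{equation}\label{defG}
0 \to \G^\bullet \to \Omega^\bullet_q \to \iota_*(\Omega^\bullet/K^\bullet) \to 0 .
\end{equation}
All terms are coherent, and all maps and differentials are linear over $\OO_{S\times\Delta}$.

Let $\B^\bullet$ be the direct image of $\G^\bullet$ on $\X$. It consists of the forms $\omega(t)$, defined for all $t \in \Delta$, such that $df\wedge\omega_0 = 0$. On $\B^\bullet$ we put
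$$ (b\omega)(t) := \int_f^t \omega(u)\,du, \qquad a := t - b . $$
We have $d(b\omega) = b(d\omega) - df\wedge\omega_0 = b(d\omega)$, and integration by parts gives $tb - bt = b^2$. Moreover $(b\omega)_j = \omega_{j-1}$ and $(t\omega)_j = f\omega_j + j\omega_{j-1}$. With (\ref{chain}), this shows that the Taylor expansion
$$ \B^\bullet \longrightarrow \K^\bullet, \qquad \omega \mapsto \sum b^j\omega_j, $$
is a morphism of complexes commuting with $\OO_S$, $a$ and $b$.

\begin{lemma}\label{modb}
For each $k \geq 1$, the map $\B^\bullet/b^k\B^\bullet \to \K^\bullet/b^k\K^\bullet$ is a quasi-isomorphism.
\end{lemma}

\parag{proof} As $b$ is injective on both complexes, it suffices to treat $k = 1$. A section $\omega$ lies in $b\B^p$ exactly when $\omega_0 = 0$ and $\partial_t\omega \in \B^p$. So $\omega \mapsto (\omega_0, df\wedge\omega_1)$ identifies $\B^p/b\B^p$ with $K^p\oplus I^{p+1}$. By (\ref{chain}) the differential becomes $(x,y) \mapsto (dx - y, -dy)$. This is the cone of $I^\bullet \subset K^\bullet$, so $\omega \mapsto \omega_0$ is a quasi-isomorphism to $K^\bullet/I^\bullet$.

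In the same way $\K^\bullet/b\K^\bullet$ is quasi-isomorphic to $\hat K^\bullet/\hat I^\bullet$. The sheaves $K^p/I^p$ are coherent and supported in $\mathcal{Z} \subset \Y$, so they equal their completions. \fin

\begin{prop}\label{coh}
The sheaf $G^p := R^pq_*\G^\bullet$ is coherent on $S\times\Delta$. Over $S\times\Delta^*$ it is the vector bundle of the local system with fibers $H^p(X_s, X_{s,t};\C)$.
\end{prop}

\parag{proof} The complex $\Omega_q^\bullet$ resolves $q^{-1}\OO_{S\times\Delta}$. So by ii) its direct images are the free sheaves $H^p(X_{s_0},\C)\otimes\OO_{S\times\Delta}$. The sheaves $R^p\Phi_*(\Omega^\bullet/K^\bullet)$ are coherent, by Grauert's theorem applied to each term. The long exact sequence of (\ref{defG}) now shows that $G^p$ is coherent.

Over $S\times\Delta^*$ we have $K^\bullet = I^\bullet$, so $\Omega^\bullet/K^\bullet$ is the relative de Rham complex of $\Phi$. There $\G^\bullet$ resolves the extension by zero of $q^{-1}\OO_{S\times\Delta}$ from the complement of the graph. The second assertion follows from i), ii) and the five lemma, by comparison with the exact sequence of the pairs $(X_s, X_{s,t})$. \fin

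\bigskip

The projection $\X\times\Delta \to \X$ is a Stein map. So for a Stein open set $U \subset S$, theorem B gives
$$ M^p(U) := \HH^p(\pi^{-1}U, \B^\bullet) = \Gamma(U\times\Delta, G^p). $$

\subsection{The periods.}

We use the monodromy theorem in the following form (see [K.81]; there is no K\"ahler assumption). For a proper holomorphic map from a complex manifold to a disc, with no critical value other than $0$, the eigenvalues of the monodromy on the cohomology of a smooth fiber are roots of unity.

Let $V$ be the space of multivalued flat sections of the local system of proposition \ref{coh}. The exact sequence $H^{p-1}(X_{s,t}) \to V \to H^p(X_s)$ shows that the eigenvalues of its monodromy are roots of unity too. Write this monodromy as $\exp(2i\pi\Theta)$, where $\Theta$ has its eigenvalues in $\mathbb{Q}\,\cap\,]0,1]$.

An element $x \in M^p(U)$ restricts over $U\times\Delta^*$ to a multivalued holomorphic function $P_x(s,t)$ with values in $V$, and $t^{-\Theta}P_x$ is single valued.

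\begin{prop}\label{periods}
The function $t^{-\Theta}P_x$ extends holomorphically to $U\times\Delta$, and
$$ P_{bx}(s,t) = \int_0^t P_x(s,u)\,du . $$
\end{prop}

The proof uses the following standard facts (see [H.75] and [D-M.96] section 4). We apply them after embedding $X_s$ real analytically in a euclidean space.
\begin{enumerate}[(S1)]
\item Compact subanalytic sets can be triangulated compatibly with finitely many subanalytic subsets. Integration of smooth forms over subanalytic chains gives the de Rham pairing.
\item (Hardt.) A bounded subanalytic family of pairs is subanalytically trivial over each piece of a finite subanalytic partition of its base.
\item In a bounded subanalytic family of sets of dimension $\leq p$, the $p$-dimensional volumes are bounded. This is the Cauchy-Crofton formula, combined with the uniform bound on the number of components of the affine sections.
\end{enumerate}

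\parag{proof} The Laurent coefficients of $t^{-\Theta}P_x$ are holomorphic in $s$, and $S$ is reduced. So we may fix $s$. We write $X$ for $X_s$, $Y_t$ for $X_{s,t}$ and $P(t)$ for $P_x(s,t)$.

\medskip

\noindent\emph{An integral formula.} Define $\B^\bullet_\infty$ on $X$ like $\B^\bullet$, but with $\mathcal{C}^\infty$ forms on $X$ depending holomorphically on $t$. This is a complex of fine sheaves, and the restriction $\B^\bullet|_X \to \B^\bullet_\infty$ commutes with $b$. So the images of $x$ and $bx$ are represented by global closed forms $\omega(t)$ and $(b\omega)(t)$.

For $t \neq 0$, the condition $df\wedge\omega_0 = 0$ implies that $\omega(t)$ pulls back to zero on $Y_t$. Its class in $H^p(X,Y_t)$ is $P(t)$. Indeed, evaluation at $(s,t)$ maps the resolution $\G^\bullet$ to the complex of smooth forms with zero pull-back to $Y_t$, and on $\mathcal{H}^0$ it is the evaluation of functions. Hence, for $\gamma \in V^*$,
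\begin{equation}\label{int}
\langle P(t),\gamma\rangle = \int_{\Gamma_t}\omega(t),
\end{equation}
where $\Gamma_t$ is any cycle of $(X,Y_t)$ representing $\gamma$. We take $0 \leq \arg t < 2\pi$.

\medskip

\noindent\emph{Cycles of bounded volume.} Put $C_t := X\cap f^{-1}([0,t])$ and fix a circle $|\tau| = r$ in $\Delta$. By iii) we have $H_p(C_\tau,Y_\tau) = H_p(X,Y_\tau)$. By (S2) we can cut the circle into finitely many points, including $r$, and open arcs over which the pairs $(C_\tau,Y_\tau)$ form a trivial family. On each piece, represent $\gamma$ by a subanalytic cycle in one pair and transport it by the trivialisation. By (S3) the resulting cycles $\Gamma_\tau$ have bounded volume, counted with multiplicities.

For $t \in\, ]0,\tau]$ let $\Gamma_t$ be the part of $\Gamma_\tau$ lying in $C_t$. The difference $\Gamma_\tau - \Gamma_t$ lies over $[t,\tau]$, where $f$ is a trivial fibration. So $\Gamma_t$ is a cycle of $(X,Y_t)$ representing $\gamma$. Its volume is at most that of $\Gamma_\tau$, so (\ref{int}) shows that $P(t)$ is bounded for $0 < |t| \leq r$.

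\medskip

\noindent\emph{The limit along a ray.} Let $t$ decrease to $0$ in $]0,r]$. By dominated convergence, (\ref{int}) tends to the integral of $\omega_0$ over the part of $\Gamma_r$ lying in $Y_0$. We claim that this integral is zero.

Near a smooth point of the reduced hypersurface $Y_0$ we can write $f = z^k$, with $z$ a coordinate. Then $dz\wedge\omega_0 = 0$, so $\omega_0$ pulls back to zero on the smooth part of $Y_0$. By continuity and Whitney's condition (a), it pulls back to zero on every stratum of a Whitney stratification of $Y_0$. Subdividing the chain compatibly with the strata proves the claim. Thus $P(t) \to 0$ along $]0,r]$.

\medskip

\noindent\emph{Conclusion.} As $P$ is bounded and the eigenvalues of $\Theta$ are at most $1$, the function $t^{-\Theta}P$ has at most a simple pole at $0$. If $w$ is its residue, then $P(t) = t^{\Theta-1}w + o(1)$ along $]0,r]$. The eigenvalues of $\Theta - 1$ are $\leq 0$, so this tends to $0$ only if $w = 0$. This proves the first assertion.

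For $t \in\, ]0,r]$, Fubini's theorem on $\{(y,u) \in \Gamma_r\times\mathbb{R} \,:\, f(y) \leq u \leq t\}$ gives
$$ \int_{\Gamma_t}\int_f^t\omega(u)\,du = \int_0^t\Big(\int_{\Gamma_u}\omega(u)\Big)du . $$
This is the second assertion on $]0,r]$, hence everywhere by analytic continuation. \fin

\section{The finiteness theorem.}

\subsection{Statement and proof.}

\begin{thm}\label{main}
Let $\X$ be an $S$-manifold over a reduced complex space $S$, and let $f$ be a holomorphic function on $\X$ satisfying $(H)$. Then the $\A$-modules $R^p\pi_*\K^\bullet$ and $R^p\pi_*\tilde\K^\bullet$ are geometric for every $p$.

More precisely, locally on $S$ there is an exact sequence
\begin{equation}\label{final}
0 \to T \to R^p\pi_*\K^\bullet \to \Xi_\Theta \to Q \to 0,
\end{equation}
where $T$ and $Q$ are $\OO_S$-coherent and killed by powers of $a$ and of $b$, and where $\exp(2i\pi\Theta)$ is the monodromy of $H^p(X_s,X_{s,t};\C)$.
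\end{thm}

\parag{proof} \emph{The convergent sequence.} By theorem A, $M^p(U)$ generates $G^p$ over $U\times\Delta$. So proposition \ref{periods} shows that $x \mapsto t^{-\Theta}P_x$ defines a morphism of coherent sheaves
$$ G^p \to \OO_{S\times\Delta}\otimes V . $$
It is bijective where $t \neq 0$, by proposition \ref{coh}. After shrinking $S$, the Nullstellensatz gives an integer $N$, valid for all $p$, such that $t^N$ kills its kernel $T$ and its cokernel $Q$. In particular $T$ and $Q$ are coherent $\OO_S$-modules.

For $U$ Stein, put $M^p := M^p(U)$ and $W := t^\Theta\big(\OO(U\times\Delta)\otimes V\big)$, with $b = \int_0^t$ and $a = t-b$ on $W$. The map $x \mapsto P_x$ fits into an exact sequence
\begin{equation}\label{conv}
0 \to T(U) \to M^p \to W \to Q(U) \to 0,
\end{equation}
and it commutes with $t$ and $b$ by proposition \ref{periods}. By lemma \ref{nilp}, $a^{2N}$ and $b^{2N}$ kill $T(U)$ and $Q(U)$.

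The operator $b$ maps $t^kW$ bijectively onto $t^{k+1}W$, with inverse $\partial_t$. For $v \in V$ we have $a(t^\Theta v) = b(t^\Theta\Theta v)$. So the $b$-adic completion of $W$ is $\Xi_\Theta(U)$, with $t^\Theta v$ corresponding to $v$. The image of $M^p$ in $W$ has no $b$-torsion and contains $b^{2N}W$. Therefore (\ref{conv}) remains exact after completion:
\begin{equation}\label{compl}
0 \to T(U) \to \varprojlim M^p/b^kM^p \to \Xi_\Theta(U) \to Q(U) \to 0 .
\end{equation}

\noindent\emph{Passage to $\K^\bullet$.} Put $H^p_k := \HH^p(\pi^{-1}U, \K^\bullet/b^k\K^\bullet)$. The complex $\K^\bullet$ is the projective limit of the $\K^\bullet/b^k\K^\bullet$, whose terms are finite direct sums of completions of coherent sheaves. On Stein open sets these terms are acyclic and the transition maps are surjective, by theorem B and the Mittag-Leffler condition. So we have the usual exact sequence
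$$ 0 \to {\varprojlim}^1 H^{p-1}_k \to \HH^p(\pi^{-1}U,\K^\bullet) \to \varprojlim H^p_k \to 0 . $$
On the other hand, lemma \ref{modb} gives exact sequences
$$ 0 \to M^p/b^kM^p \to H^p_k \to \mathrm{Ker}(b^k|_{M^{p+1}}) \to 0 . $$
The transition maps are surjective on the left. On the right they are given by $b$, so any $2N$ successive ones compose to zero, by (\ref{conv}) in degree $p+1$. As this holds for every $p$, the ${\varprojlim}^1$ term vanishes and
$$ \HH^p(\pi^{-1}U,\K^\bullet) = \varprojlim M^p/b^kM^p . $$
This identification commutes with $\OO(U)$, $a$, $b$ and with restriction to smaller Stein open sets. So (\ref{compl}) sheafifies to (\ref{final}), and $R^p\pi_*\K^\bullet$ is geometric by lemma \ref{crit}.

\medskip

\noindent\emph{The complex $\tilde\K^\bullet$.} By (\ref{split}) we have $R^p\pi_*\tilde\K^\bullet = R^p\pi_*\K^\bullet \oplus R^p\pi_*L$. Proper base change on $\Y$, together with ii) and with iii) for $t = 0$, gives
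$$ R^p\pi_*L = H^p(X_{s_0},\C)\otimes\OO_S[[t]] . $$
This is the module $\Xi_{\mathrm{Id}}$ of the vector space $H^p(X_{s_0},\C)$. So lemma \ref{crit} applies to the direct sum. \fin

\subsection{Remarks.}

\begin{enumerate}
\item The identity $Dh(1) = -df$ shows that the inclusion $\hat K^\bullet \to \K^\bullet$ is not injective on $\mathcal{H}^1$. So the comparison theorem 2.3.1 of [B.12], which we have not used, must be read modulo $L\,df$ in degree $1$ (compare [S-S.14] (1.5.4)). Accordingly, (\ref{final}) involves the vanishing cohomology.

\item The same method applies to the complex $\hat K^\bullet$, which corresponds to nearby cycles. The sheaf $R^p\Phi_*K^\bullet$ is coherent. Over $S\times\Delta^*$, the periods $\int\omega/df$ identify it with the bundle with fibers $H^{p-1}(X_{s,t})$. Choose $\Theta'$ for this local system as we chose $\Theta$. The classical regularity and positivity theorems, applied on each $X_s$ as in [B.08], show that the periods have the form $t^{\Theta'-1}v(s,t)$ with $v$ holomorphic.

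Completing as above, with $t$ in place of $b$, we get an $\OO_S[[a]]$-linear map $R^p\pi_*\hat K^\bullet \to \Xi_{\Theta'}$ whose kernel and cokernel are coherent and killed by a power of $a = t$. By lemmas \ref{nilp} and \ref{crit}, $R^p\pi_*\hat K^\bullet$ is geometric for every $\A$-structure which extends the action of $\OO_S[[a]]$ and in which $b$ acts on periods as $\int_0^t$.
\end{enumerate}

\section{Bibliography}

\begin{itemize}

\item{[Br.70]} Brieskorn, E. {\it Die Monodromie der isolierten Singularit\"aten von Hyperfl\"achen}, Manuscripta Math. 2 (1970), p. 103-161.

\item{[B.06]} Barlet, D. {\it Sur certaines singularit\'es non isol\'ees d'hypersurfaces I}, Bull. Soc. Math. France 134 (2006), p. 173-200.

\item{[B.08]} Barlet, D. {\it Two finiteness theorem for (a,b)-modules}, arXiv:0801.4320.

\item{[B.12]} Barlet, D. {\it A finiteness theorem for $S$-relative formal Brieskorn modules}, arXiv:1207.4013.

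\item{[B.25]} Barlet, D. {\it Generalized Brieskorn Modules III. The algebra $\tilde{\mathcal{A}}_{conv.}$}, arXiv:2510.20879.

\item{[B-S.07]} Barlet, D. and Saito, M. {\it Brieskorn modules and Gauss-Manin systems for non-isolated hypersurface singularities}, J. Lond. Math. Soc. (2) 76 (2007), p. 211-224.

\item{[D-M.96]} van den Dries, L. and Miller, C. {\it Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), p. 497-540.

\item{[H.75]} Hardt, R. {\it Topological properties of subanalytic sets}, Trans. Amer. Math. Soc. 211 (1975), p. 57-70.

\item{[K.81]} Kashiwara, M. {\it Quasi-unipotent constructible sheaves}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981), p. 757-773.

\item{[M.74]} Malgrange, B. {\it Int\'egrales asymptotiques et monodromie}, Ann. Sci. \'Ec. Norm. Sup. 7 (1974), p. 405-430.

\item{[Ph.83]} Pham, F. {\it Vanishing homologies and the $n$ variable saddlepoint method}, Proc. Sympos. Pure Math. 40, part 2 (1983), p. 319-333.

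\item{[S-S.14]} Sabbah, C. and Saito, M. {\it Kontsevich's conjecture on an algebraic formula for vanishing cycles of local systems}, Algebraic Geometry 1 (2014), p. 107-130, arXiv:1212.0436.

\end{itemize}

\end{document}
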